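\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ih}{\mathfrak{ih}}
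\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NHom}{NHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\Chow}{\mathrm{Chow}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Standard conjectures for noncommutative varieties and stacks]{A note on the standard conjectures of type $C^+$ and $D$\\ for noncommutative varieties and stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A22, 14C15, 14D23, 14F08, 14F43}

\begin{abstract}
Tabuada showed that, for perfect complexes on a smooth projective scheme, the noncommutative standard conjectures of type $C^+$ and $D$ are equivalent to Grothendieck's. We extend this comparison to all smooth proper dg categories which are retracts of the bounded derived category of a coherent sheaf of (connective dg) algebras on an algebraic stack. The stack may be singular and non-proper, and the algebras may be arbitrarily ramified. For this class the noncommutative conjectures are equivalent to the classical ones, dimension by dimension, over every perfect field. This proves $C^+_{\nc}$ in dimension $\leq 2$ and over finite fields, and $D_{\nc}$ in dimension $\leq 4$ in characteristic zero. For a complex noncommutative variety we compute the motive, and identify the noncommutative conjectures with Grothendieck's conjectures for intersection cohomology.
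\end{abstract}

\maketitle

%-------------------------------------------------------------------------------
\section{Introduction and statement of results}
%-------------------------------------------------------------------------------
Let $k$ be a perfect field. We write $H^\ast$ for de Rham cohomology if $k$ has characteristic zero, and for rational crystalline cohomology otherwise. For a smooth projective $k$-scheme $X$, Grothendieck's conjecture $C^+(X)$ predicts that an algebraic correspondence projects $H^\ast(X)$ onto its even part. His conjecture $D(X)$ predicts that numerically trivial cycles on $X$ are homologically trivial \cite{Grothendieck,Kleiman}. Both are known in dimension $\leq 2$. The first is also known over finite fields \cite{KM}, and the second in dimension $\leq 4$ in characteristic zero \cite{Lieberman}. Both make sense for an arbitrary homological motive; see \S\ref{sub:conjectures}.

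Every smooth proper dg category $\cA$ has a noncommutative Chow motive $U(\cA)_\bbQ$. Analogues $C^+_\nc(\cA)$ and $D_\nc(\cA)$ of the two conjectures were formulated by Marcolli and Tabuada \cite{MT}, and by Tabuada \cite{Tp} in positive characteristic. Tabuada proved in \cite[Thm.~1.1]{T0} and \cite[Thm.~1.1]{Tp} that
\begin{equation}\label{eq:Tabuada}
C^+(X)\Leftrightarrow C^+_\nc(\perf_\dg(X)) \qquad\quad D(X)\Leftrightarrow D_\nc(\perf_\dg(X))\,.
\end{equation}
Many of the dg categories met in applications, notably in homological projective duality, are not of the form $\perf_\dg(X)$. They come from ramified sheaves of algebras on singular schemes, or from stacks. For them, \eqref{eq:Tabuada} says neither what the noncommutative conjectures mean, nor whether they follow from Grothendieck's. We answer both questions for the following class.

\begin{definition}\label{def:coherent}
A {\em noncommutative stack} is a pair $(\cX,\cF)$, where $\cX$ is an algebraic stack of finite type over $k$ with affine diagonal, and $\cF$ is a sheaf of dg $\cO_\cX$-algebras whose cohomology sheaves are coherent and vanish in positive degrees. Let $\cD^b(\cX;\cF)$ be the dg category of $\cF$-modules with bounded coherent cohomology. Let $d(\cX)$ be the largest transcendence degree of the residue field of a point of $\cX$; for schemes and Deligne-Mumford stacks this is the dimension.

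A smooth proper dg category is {\em coherent of dimension $\leq d$} if it is a retract, up to Morita equivalence, of some $\cD^b(\cX;\cF)$ with $d(\cX)\leq d$.
\end{definition}

\begin{example}\label{ex:coherent}
\begin{itemize}
\item[(i)] A {\em noncommutative variety} is a smooth dg category of the form $\perf_\dg(X;\cF)$, with $X$ a proper $k$-scheme and $\cF$ a coherent sheaf of $\cO_X$-algebras. Such a dg category is proper. It agrees with $\cD^b(X;\cF)$, because a module with finite dimensional cohomology over a smooth dg algebra is perfect. Hence it is coherent of dimension $\leq \dim(X)$.
\item[(ii)] Smooth proper tame Deligne-Mumford stacks, possibly twisted by an Azumaya algebra, give coherent dg categories. So do smooth proper connective dg algebras.
\item[(iii)] Every smooth proper semi-orthogonal component of $\cD^b(\cX;\cF)$ is coherent. This applies to quotient stacks with infinite stabilizers and, taking for $\cF$ a Koszul complex, to derived zero loci in them.
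\end{itemize}
\end{example}

Let $\Phi$ be the comparison functor from classical to noncommutative motives, recalled in \S\ref{sub:motives}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cA$ be a smooth proper dg category, coherent of dimension $\leq d$.
\begin{itemize}
\item[(i)] There is a smooth projective $k$-scheme $Y$ of dimension $\leq d$ such that $U(\cA)_\bbQ$ is a direct summand of $U(\perf_\dg(Y))_\bbQ$.
\item[(ii)] Assume that $k$ has characteristic zero, or that $\cA=\perf_\dg(X;\cF)$ is a noncommutative variety and $d=\dim(X)$. Then, for a suitable such $Y$, the homological motive of $Y$ has a direct summand $\fh(\cA)$ whose image under $\Phi$ is the noncommutative homological motive of $\cA$. For every homological motive $\fh(\cA)$ with this image, we have
$$ C^+(\fh(\cA))\Leftrightarrow C^+_\nc(\cA) \qquad\quad D(\fh(\cA))\Leftrightarrow D_\nc(\cA)\,.$$
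\end{itemize}
\end{theorem}

For $\cA=\perf_\dg(X)$ one may take $\fh(\cA)=\fh(X)$, and item (ii) becomes \eqref{eq:Tabuada}. Item (i) has the following two consequences.

\begin{theorem}[Reduction to the classical conjectures]\label{thm:reduction}
Fix $d\geq 0$. Conjecture $C^+$, resp. $D$, holds for all smooth projective $k$-schemes of dimension $\leq d$ if and only if $C^+_\nc$, resp. $D_\nc$, holds for all coherent dg categories of dimension $\leq d$.
\end{theorem}

\begin{theorem}[Unconditional cases]\label{thm:cases}
Let $\cA$ be a smooth proper dg category with a semi-orthogonal decomposition whose components are coherent of dimension $\leq d$.
\begin{itemize}
\item[(i)] Conjecture $C^+_\nc(\cA)$ holds if $d\leq 2$, and for every $d$ if $k$ is finite.
\item[(ii)] Conjecture $D_\nc(\cA)$ holds if $d\leq 2$, and for $d\leq 4$ in characteristic zero.
\item[(iii)] In characteristic zero, both conjectures hold for every finite tensor product of such dg categories with $d\leq 2$.
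\end{itemize}
\end{theorem}

\begin{remark}[Related work]
Motives of dg categories were previously compared with those of schemes one class at a time. This was done for Azumaya algebras, finite dimensional algebras and global orbifolds by Tabuada and Van den Bergh \cite{TV1,TV2}, for Deligne-Mumford stacks by To\"en \cite{Toen} and Bergh-Lunts-Schn\"urer \cite{BLS}, for connective dg algebras by Raedschelders-Stevenson \cite{RS}, and for certain quotient stacks by Halpern-Leistner and Pomerleano \cite{HLP}. To the best of my knowledge, Theorem \ref{thm:main} is new already for noncommutative varieties.

For instance, the even Clifford algebras in \cite[Thms.~1.2 and 1.7]{T0} are handled by passing to an Azumaya algebra, which requires even rank and a smooth discriminant. Theorem \ref{thm:cases} requires only the smoothness of the dg category. (For the total space of a quadric fibration, the classical conjectures are also covered by Vial's work \cite{Vial}.)
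\end{remark}

For a complex noncommutative variety the motive $\fh(\cA)$ can be identified. Let $Z$ be an integral proper complex variety, and $L$ an irreducible $\bbQ$-local system with finite monodromy on a dense open subset. An {\em alteration} of $Z$ will mean a generically finite surjection $f\colon T\to Z$ with $T$ smooth, projective and connected. An {\em intersection motive} $\ih(Z,L)$ is a Chow motive $(T,e)$, where $T$ is an alteration and $e\in \CH_{\dim(T)}(T\times_ZT)_\bbQ$ is an idempotent whose image in $Rf_\ast\bbQ$ is the intersection complex $IC(Z,L)[-\dim(Z)]$. Its cohomology is $IH^\ast(Z,L)$.

The existence of intersection motives is conjectural in general; see Corti-Hanamura \cite{CH}. When they exist, they are unique as homological motives (see \S\ref{sec:IH}). We write $C^+(Z,L)$ and $D(Z,L)$ for the corresponding conjectures. For $Z$ smooth projective and $L=\bbQ$ these are $C^+(Z)$ and $D(Z)$.

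\begin{theorem}[Intersection cohomology]\label{thm:IH}
Let $\cA=\perf_\dg(X;\cF)$ be a noncommutative variety over $\bbC$. There is a finite family of pairs $(Z_i,L_i)$ as above, with $Z_i\subseteq X$ closed, which admit intersection motives such that
$$ U(\cA)_\bbQ\simeq \bigoplus_i \Phi(\ih(Z_i,L_i))$$
as noncommutative Chow motives. Consequently, $C^+_\nc(\cA)$, resp. $D_\nc(\cA)$, holds if and only if $C^+(Z_i,L_i)$, resp. $D(Z_i,L_i)$, holds for every $i$. If $X$ is integral and $\cF$ has full support, then $(X,\bbQ)$ belongs to the family.
\end{theorem}

Thus the noncommutative conjectures for a noncommutative resolution of $X$ imply Grothendieck's conjectures for $IH^\ast(X)$. This turns two examples of \cite{T0} into statements about singular varieties.

\begin{example}[Double symmetroids]
Let $V$ be a generic vector space of quadratic forms in an even number $n$ of complex variables, with $2\leq \dim(V)<n$. Let $X\to\bbP(V)$ be the double cover branched along the discriminant; it is singular when $\dim(V)\geq 4$. The even Clifford algebras form a sheaf of algebras $\cF$ on $X$; see \cite[\S3]{Kuznetsov}. By \cite[Ex.~1.6]{T0}, the conjectures for $\perf_\dg(X;\cF)$ are equivalent to those for the base locus of $V$. The latter is a smooth complete intersection, for which they are known. Hence $C^+(X,\bbQ)$ and $D(X,\bbQ)$ hold.
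\end{example}

\begin{example}[Pfaffian cubics]
A generic complex Pfaffian cubic $5$-fold $X$ is singular. Both noncommutative conjectures are proved in \cite[Ex.~1.9]{T0} for Kuznetsov's noncommutative resolution of $X$. Hence $\ih(X,\bbQ)$ exists, and $C^+(X,\bbQ)$ and $D(X,\bbQ)$ hold.
\end{example}

\begin{remark}[Method and scope]
The key step, Proposition \ref{prop:Kunneth}, writes every $K$-theory class on a product of noncommutative stacks as a combination of convolutions through smooth projective varieties. It is a decomposition of the diagonal in the tradition of Bloch-Srinivas \cite{BS} and Vial \cite{Vial}; related generation statements for derived categories of products appear in \cite{DG,ELS}. Theorem \ref{thm:IH} is a noncommutative counterpart of the motivic decomposition of semismall maps of de Cataldo-Migliorini \cite{dCM}. The use of semi-primary endomorphism rings to obtain intersection motives goes back to Wildeshaus \cite{Wildeshaus}.

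The method does not reach arbitrary smooth proper dg categories. It relies on d\'evissage, so it needs $\cF$ to have no cohomology in positive degrees. Nor does it treat general noncommutative projective schemes which are not finite over their center. No claim is made about these cases.
\end{remark}

%-------------------------------------------------------------------------------
\section{Preliminaries}
%-------------------------------------------------------------------------------
Dg categories are taken up to Morita equivalence, and are identified with their dg categories of perfect modules. This applies in particular to tensor products. From now on we write $U(\cA)$ for $U(\cA)_\bbQ$.

\subsection{Noncommutative motives}\label{sub:motives}
We refer to \cite{MT,survey} for the following. The category $\NChow(k)_\bbQ$ is the idempotent completion of the category with objects $U(\cA)$, for $\cA$ smooth proper, and morphisms $K_0(\cA^\op\otimes\cB)_\bbQ$. Composition is the tensor product of bimodules. The functor $U$ turns semi-orthogonal decompositions into direct sums.

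Periodic cyclic homology defines a $\otimes$-functor $HP^\pm$ from $\NChow(k)_\bbQ$ to $\bbZ/2$-graded vector spaces. In characteristic $p$ we use the same symbol for topological periodic cyclic homology with $p$ inverted. Dividing by the kernel of $HP^\pm$ and splitting idempotents gives the category $\NHom(k)_\bbQ$.

There is a $\otimes$-functor $\Phi\colon\Chow(k)_\bbQ\to\NChow(k)_\bbQ$ with $\Phi(\fh(Y))=U(\perf_\dg(Y))$, and the Riemann-Roch theorem gives isomorphisms, compatible with composition,
\begin{equation}\label{eq:orbit}
\bigoplus_{n\in\bbZ}\Hom(M,M'(n))\simeq \Hom(\Phi M,\Phi M')\,;
\end{equation}
see \cite{TChow}. We say that the $n^{\mathrm{th}}$ summand has {\em degree $n$}. As in the proofs of \cite[Thm.~1.1]{T0} and \cite[Thm.~1.1]{Tp}, the functor $HP^\pm\circ\Phi$ identifies with $(H^{\mathrm{even}},H^{\mathrm{odd}})$. A morphism $f$ of degree $n$ then acts by a nonzero multiple of $H^\ast(f)$, which shifts the cohomological degree by $2n$. So $HP^\pm$ kills a morphism precisely when all its components are homologically trivial. Therefore $\Phi$ descends to a functor from homological motives to $\NHom(k)_\bbQ$, for which \eqref{eq:orbit} still holds.

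\subsection{The conjectures for motives}\label{sub:conjectures}
Let $M$ be a homological motive. Conjecture $C^+(M)$ says that the projector onto $H^{\mathrm{even}}(M)$ comes from an endomorphism of $M$. Conjecture $D(M)$ says that no nonzero morphism ${\bf 1}\to M(n)$, $n\in\bbZ$, is numerically trivial; equivalently, each of them has a left inverse.

Likewise, for $N\in\NHom(k)_\bbQ$, conjecture $C^+_\nc(N)$ says that the projector onto $HP^+(N)$ comes from an endomorphism of $N$. Conjecture $D_\nc(N)$ says that every nonzero morphism $U(k)\to N$ has a left inverse. For $N=U(\cA)$ these are $C^+_\nc(\cA)$ and $D_\nc(\cA)$. Each of the four conjectures holds for a finite direct sum if and only if it holds for every summand.

The next lemma is the argument of \cite{T0}, written for motives.

\begin{lemma}\label{lem:compare}
We have $C^+(M)\Leftrightarrow C^+_\nc(\Phi M)$ and $D(M)\Leftrightarrow D_\nc(\Phi M)$.
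\end{lemma}
\begin{proof}
The even projector preserves cohomological degrees. If an endomorphism of $\Phi M$ induces it, then so does its component of degree $0$. This gives the first equivalence.

For $z=\sum z_n\colon U(k)\to\Phi M$ and $w=\sum w_n\colon \Phi M\to U(k)$, we have $wz=\sum_n w_{-n}z_n\in\bbQ$. So $z$ has a left inverse if and only if some $z_n$ has one. This gives the second equivalence.
\end{proof}

\subsection{Noncommutative stacks}
Let $\sX=(\cX,\cF)$ and $\sX'=(\cX',\cF')$ be noncommutative stacks, and put $\sX'\times\sX:=(\cX'\times\cX,\cF'\boxtimes\cF)$. A scheme $Y$ is regarded as the pair $(Y,\cO_Y)$. The dg category $\cD^b(\sX)$ has a bounded $t$-structure, whose heart is the noetherian category of coherent $H^0(\cF)$-modules.

Let $Y$ be smooth projective. The {\em convolution} of $N\in\cD^b(\sX'\times Y)$ and $S\in\cD^b(Y\times\sX)$ is
$$ N\ast_YS:=Rp_\ast L\delta^\ast(N\boxtimes S)\,,$$
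where $\delta$ is induced by the diagonal of $Y$, and $p$ is the projection from $\cX'\times Y\times\cX$ to $\cX'\times\cX$. It lies in $\cD^b(\sX'\times\sX)$, since $\delta$ is a regular immersion and $p$ is projective.

\begin{lemma}\label{lem:stacks}
\begin{itemize}
\item[(i)] There is an equivalence $\cD^b(\cX;\cF)^\op\simeq\cD^b(\cX;\cF^\op)$.
\item[(ii)] The functor $\boxtimes\colon\cD^b(\sX')\otimes\cD^b(\sX)\to\cD^b(\sX'\times\sX)$ is fully faithful.
\item[(iii)] It is an equivalence if one of the factors is a smooth projective scheme. Under these equivalences, $\ast_Y$ is the contraction of the two middle factors of
$$\cD^b(\sX')\otimes\perf_\dg(Y)\otimes\perf_\dg(Y)\otimes\cD^b(\sX)$$
by $R\Gamma(Y,-\otimes-)$, followed by $\boxtimes$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The stack $\cX$ has a dualizing complex $\omega$; see \cite[\S2]{AB}. The duality $R\mathcal{H}om_{\cO_\cX}(-,\omega)$ on bounded coherent complexes exchanges left and right $\cF$-modules.

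(ii) We must prove the K\"unneth formula for complexes of morphisms. Suppose first that $\cX$ and $\cX'$ are affine schemes. Each object then has a bounded above semi-free resolution with finitely many generators in each degree. Since the targets are bounded, a given cohomological degree involves only finitely many generators. So the formula follows from the case of perfect modules.

In general, take the \v{C}ech nerves of smooth affine covers of $\cX$ and $\cX'$. The complexes of morphisms are totalizations of the local ones, which are uniformly bounded below. Such totalizations commute with tensoring by a bounded below complex.

(iii) The sheaf $\cO_\Delta$ lies in the thick subcategory of $\perf(Y\times Y)$ generated by exterior products of line bundles. Hence each $N\simeq N\ast_Y\cO_\Delta$ lies in the thick subcategory generated by exterior products. The last assertion is the projection formula.
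\end{proof}

\subsection{Homogeneous idempotents}
A $\bbQ$-algebra is {\em locally finite} if its finitely generated subalgebras are finite dimensional. This is the case if it has a nilpotent ideal of finite codimension. The finite dimensional case of the next lemma is classical; compare \cite{GG}.

\begin{lemma}\label{lem:idempotent}
Let $E$ be a $\bbZ$-graded $\bbQ$-algebra and $e\in E$ an idempotent. If $eEe$ is locally finite, then $e$ is conjugate to an idempotent of degree $0$.
\end{lemma}
\begin{proof}
For $t\in\bbQ^\times$, let $\psi_t$ be the automorphism of $E$ which multiplies degree $n$ by $t^n$. Choose finitely many idempotents $e_j=\psi_{t_j}(e)$ with the same linear span as the homogeneous components of $e$. The unital subalgebra $B$ that they generate is graded and contains $e$.

Let $B^{(j)}$ be the unital subalgebra generated by $e_1,\ldots,e_j$, and suppose that $B^{(j-1)}$ is finite dimensional. As $e_jEe_j\simeq eEe$, the space $e_jB^{(j-1)}e_j$ generates a finite dimensional algebra $C$. Then $B^{(j)}=B^{(j-1)}+B^{(j-1)}CB^{(j-1)}$ is finite dimensional too. By induction, $\dim(B)<\infty$.

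Write $1$ as a sum of orthogonal primitive idempotents of $B_0$. Let $\epsilon$ be one of them and put $A:=\epsilon B\epsilon$, so that $A_0$ is local. For $n\neq0$ the elements of $A_n$ are nilpotent, so $A_nA_{-n}\subseteq \mathrm{rad}(A_0)$. Thus $\mathrm{rad}(A_0)\oplus\bigoplus_{n\neq0}A_n$ is an ideal of $A$. It is spanned by nilpotent elements, so the trace of the regular representation vanishes on it, and it is nilpotent. Hence $A$ is local. By the Krull-Schmidt theorem, every idempotent of $B$ is conjugate to a sum of some of the $\epsilon$.
\end{proof}

%-------------------------------------------------------------------------------
\section{Proof of Theorem \ref{thm:main}(i)}
%-------------------------------------------------------------------------------
We use de Jong's theorem \cite{deJong} in the following form: every integral proper $k$-scheme is the target of a generically finite surjection from a connected smooth projective $k$-scheme.

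\begin{proposition}\label{prop:Kunneth}
Let $\sX'$ and $\sX$ be noncommutative stacks. The convolutions $N\ast_YS$ with $\dim(Y)\leq d(\cX)$ generate $\cD^b(\sX'\times\sX)$ as a thick subcategory, and their classes span its rational Grothendieck group.
\end{proposition}
\begin{proof}
Call an object {\em good} if it lies in the thick subcategory generated by these convolutions, and its class lies in the $\bbQ$-span of their classes. If two vertices of a distinguished triangle are good, so is the third. If $M^{\oplus n}$ is good for some $n\geq1$, so is $M$. Below, a {\em module} on a stack over $\cX'\times\cX$ means a module over the pull-back of $H^0(\cF')\boxtimes H^0(\cF)$, and similarly over $\cX'$ or $\cX$. We write $\coh(-)$ for the category of coherent modules.

We show by noetherian induction on the reduced closed substack $\cZ\subseteq\cX$ that all objects supported on $\cX'\times\cZ$ are good. Filter such an object by its cohomology sheaves, and these by products of the ideals of the irreducible components of $\cZ$. This reduces us to the case where $\cZ$ is integral and the object is some $M\in\coh(\cX'\times\cZ)$.

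\smallskip
{\em Step 1: passage to the generic point.} A dense open substack $\cU\subseteq\cZ$ is a gerbe over an integral affine variety $U$; see \cite[Tag 06RC]{Stacks}. Let $K$ be the function field of $U$, which has transcendence degree $\leq d(\cX)$, and put $\cG:=\cU\times_U\Spec(K)$. The restriction functor
$$\rho\colon\coh(\cX'\times\cZ)\too\coh(\cX'\times\cG)$$
is a Serre quotient functor. Its kernel consists of the modules supported over proper closed substacks of $\cZ$, and these are good by induction. So the goodness of $M$ depends only on the isomorphism class of $\rho(M)$. We may therefore speak of good objects of $\coh(\cX'\times\cG)$, and these are stable under extensions.

\smallskip
{\em Step 2: separation of the variables.} Over an algebraic closure $\overline K$, the gerbe $\cG$ becomes the classifying stack of an affine algebraic group. Coherent modules on $\cG_{\overline K}$ are thus finite dimensional, and every quasi-coherent module is the union of its coherent submodules.

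Let $M_1$ be a nonzero coherent module on $\cX'\times\cG_{\overline K}=\cX'_{\overline K}\times_{\overline K}\cG_{\overline K}$. Its sections over a smooth affine chart $V$ of $\cX'_{\overline K}$ form a quasi-coherent module $M_1(V)$ on $\cG_{\overline K}$. Choose a simple submodule $S$ of some nonzero $M_1(V)$. The rule $V\mapsto\Hom(S,M_1(V))$ defines a nonzero quasi-coherent module $N$ on $\cX'_{\overline K}$. Since $S$ is simple and $\End(S)=\overline K$, the evaluation map $N\boxtimes_{\overline K}S\to M_1$ is injective. In particular, $N$ is coherent.

By noetherianity, $\rho(M)_{\overline K}$ has a finite filtration whose graded pieces are such exterior products. This filtration is defined over a finite extension $K'/K$. By de Jong's theorem, after enlarging $K'$ we may assume that it is the function field of a connected smooth projective $k$-scheme $Y$. Note that $\dim(Y)\leq d(\cX)$.

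Let $q\colon\cX'\times\cG_{K'}\to\cX'\times\cG$ be the projection. As $q_\ast q^\ast\rho(M)\simeq\rho(M)^{\oplus[K':K]}$, it remains to show that $q_\ast(N\boxtimes_{K'}S)$ is good for all $N\in\coh(\cX'_{K'})$ and $S\in\coh(\cG_{K'})$.

\smallskip
{\em Step 3: spreading out.} Extend $N$ to a coherent module $\overline N$ on $\cX'\times Y$. Let $\Gamma\subseteq Y\times U$ be the closure of the point $\Spec(K')$, and let $\overline\Gamma$ be the closure of $\Gamma\times_U\cU$ in $Y\times\cZ$. The scheme $\Gamma$ is integral and generically finite over $U$, so $\overline\Gamma\times_\cZ\cG=\cG_{K'}$. Extend $S$ to a coherent module $\overline S$ on $\overline\Gamma$, and put $C:=\overline N\ast_Y\overline S$.

The cohomology sheaves of $C$ belong to $\coh(\cX'\times\cZ)$. After restriction to $\cG$, the module $\overline S$ lives over the generic point of $Y$, where tensor products are exact. Flat base change along $\cG\to\cZ$ therefore gives
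$$\rho(H^0(C))\simeq q_\ast(N\boxtimes_{K'}S)\qquad\quad \rho(H^i(C))=0\quad(i\neq0)\,.$$
The object $C$ is good by definition, and the $H^i(C)$ with $i\neq0$ are good by induction. Hence $H^0(C)$ is good, as required.
\end{proof}

\begin{remark}[Supports]\label{rk:supports}
Suppose that $\cX=X$ is a proper scheme, and fix a closed subset $\Sigma\subseteq\cX'\times X$. In Step 2, apply de Jong's theorem to the normalization of $\cZ$ in $K'$. Then $Y$ comes with a generically finite surjection $f\colon Y\to\cZ$, and $\overline\Gamma$ is the graph of $f$. If $M$ is supported on $\Sigma$, then $N$ is supported on $(\id\times f)^{-1}(\Sigma)$, and we may choose $\overline N$ with the same property.

The whole argument then takes place among the objects supported on $\Sigma$. So their rational Grothendieck group is spanned by convolutions of this special form, with $f(Y)$ contained in the closure of the projection of $\Sigma$ to $X$.
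\end{remark}

We now prove item (i). Put $\cD:=\cD^b(\cX;\cF)$, with $d(\cX)\leq d$, and let $i\colon\cA\to\cD$ and $r\colon\cD\to\cA$ satisfy $r\circ i\simeq\id$. Lemma \ref{lem:stacks} and the first assertion of Proposition \ref{prop:Kunneth} give an equivalence
$$\cD^\op\otimes\cD\simeq\cD^b(\cX\times\cX;\cF^\op\boxtimes\cF)\,.$$
As $\cA$ is smooth, its diagonal bimodule has a class $[\Delta_\cA]\in K_0(\cA^\op\otimes\cA)$. By the second assertion of the proposition, its image under $i^\op\otimes i$ is a finite $\bbQ$-linear combination of classes $[N_j\ast_{Y_j}S_j]$ with $\dim(Y_j)\leq d$. By Lemma \ref{lem:stacks}(iii), convolution commutes with functors applied to the outer factors. Applying $r^\op\otimes r$, we obtain
$$[\Delta_\cA]=\sum_jb_j\ast_{Y_j}a_j$$
with $b_j\in K_0(\cA^\op\otimes\perf_\dg(Y_j))_\bbQ$ and $a_j\in K_0(\perf_\dg(Y_j)\otimes\cA)_\bbQ$.

Identify $\perf_\dg(Y_j)$ with its opposite by taking duals. Convolution then becomes composition in $\NChow(k)_\bbQ$. Hence the identity of $U(\cA)$ factors through $U(\perf_\dg(Y))$ for $Y:=\coprod_jY_j$. This proves item (i).

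%-------------------------------------------------------------------------------
\section{Proof of Theorem \ref{thm:main}(ii)}\label{sec:relative}
%-------------------------------------------------------------------------------
By Lemma \ref{lem:compare}, only the existence of $\fh(\cA)$ has to be proved.

Suppose first that $k$ has characteristic zero. Take $Y$ as in item (i), and let $E$ be the endomorphism algebra of $U(\perf_\dg(Y))$ in $\NHom(k)_\bbQ$. By \eqref{eq:orbit}, it is the graded algebra of correspondences on $Y$ modulo homological equivalence. It is finite dimensional over $\bbQ$, by comparison with Betti cohomology. By Lemma \ref{lem:idempotent}, the idempotent of $E$ which cuts out $U(\cA)$ is conjugate to one of degree $0$. The latter defines the required summand of $\fh(Y)$.

\smallskip
Now let $k$ be any perfect field and $\cA=\perf_\dg(X;\cF)$ a noncommutative variety. We work with correspondences relative to $X$.

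Consider the pairs $(T,\mathcal E)$ which are either $(X,\cF)$, or $(T,\cO_T)$ with $T$ a connected smooth projective $k$-scheme equipped with a morphism to $X$. We denote them by $\cA$ and $T$, respectively. For two such pairs, smoothness and properness give
$$\perf_\dg(T;\mathcal E)^\op\otimes\perf_\dg(T';\mathcal E')\simeq\cD^b(T\times T';\mathcal E^\op\boxtimes\mathcal E')\,.$$
Define the morphisms from the first pair to the second as the rational Grothendieck group of the objects supported on $T\times_XT'$. By d\'evissage, this is the rational Grothendieck group of coherent bimodules on $T\times_XT'$. Composition is the tensor product of bimodules.

Let $\cK(X)$ be the additive and idempotent completion of this category. Forgetting supports gives a functor $\cK(X)\to\NChow(k)_\bbQ$. A morphism is {\em supported over} a closed subset $W\subseteq X$ if it is a combination of classes of objects supported on the preimage of $W$. Such morphisms form an ideal. Remark \ref{rk:supports}, applied to $\cF$ and to $\cF^\op$, now reads as follows.

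\begin{lemma}\label{lem:factor}
Every morphism of $\cK(X)$ which has source or target $\cA$, and is supported over $W$, is a finite sum of morphisms which factor through alterations of integral closed subschemes of $W$. \qed
\end{lemma}

\begin{lemma}\label{lem:semiprimary}
The algebra $R:=\End_{\cK(X)}(\cA)$ has a nilpotent ideal of finite codimension.
\end{lemma}
\begin{proof}
Call a left $R$-module {\em small} if it is annihilated by a power of a two-sided ideal of finite codimension. Small modules are stable under quotients and extensions. Let $R_W\subseteq R$ be the ideal of morphisms supported over $W$. We show by noetherian induction that each $R_W$ is small; the case $W=X$ is the lemma. Since $R_{W_1\cup W_2}=R_{W_1}+R_{W_2}$, we may assume that $W=Z$ is integral.

The fiber of $\cF$ at the generic point of $Z$ is a finite dimensional algebra. After a finite field extension, its quotient by its radical is a product of matrix algebras. So we can choose an alteration $f\colon T\to Z$ and a dense open $Z^\circ\subseteq Z$, with preimage $T^\circ$, such that:
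\begin{itemize}
\item[(1)] $T^\circ\to Z^\circ$ is finite and $f_\ast\cO_{T^\circ}$ is free;
\item[(2)] $f^\ast\cF|_{T^\circ}$ has a nilpotent ideal whose quotient is a product of $m$ matrix algebras over $\cO_{T^\circ}$.
\end{itemize}
Put $Z':=Z\setminus Z^\circ$. It suffices to show that $R_Z/R_{Z'}$ is small.

Let $Q$ be the quotient of $\Hom(T,\cA)$ by the morphisms supported over $Z'$. By localization, $Q$ is the rational Grothendieck group of coherent $f^\ast\cF$-modules on $T^\circ$. By (2) and d\'evissage, $Q\simeq K_0(T^\circ)_\bbQ^{\oplus m}$. The action of $R$ commutes with that of $K_0(T)$, which surjects onto $K_0(T^\circ)$. So $R$ acts on $Q$ by matrices over $K_0(T^\circ)_\bbQ$. In this ring, the classes of rank zero form a nilpotent ideal of codimension one. Hence $Q$ is small.

Let $S_1,\ldots,S_m$ be the standard modules over the opposites of the matrix algebras in (2). Coherent extensions of them to $T$ define morphisms $b_j\colon\cA\to T$. We claim that the $R$-linear map
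$$Q^{\oplus m}\too R_Z/R_{Z'}\qquad\quad(a_j)\mapsto\sum_ja_j\circ b_j$$
is surjective, which will finish the proof. The target is spanned by the classes of coherent $\cF$-bimodules on $Z^\circ$. By (1), a positive multiple of each such class is the push-forward of the class of a bimodule on $T^\circ$. By (2), the latter bimodule has a finite filtration with graded pieces $S_j\otimes_{\cO_{T^\circ}}M$, where $M$ is a coherent $f^\ast\cF$-module. The push-forward of such a piece has class $[M]\circ b_j$. This proves the claim.
\end{proof}

For smooth projective $T$ and $T'$ over $X$, the Riemann-Roch theorem with supports \cite[\S18]{Fulton} gives isomorphisms
\begin{equation}\label{eq:RR}
\Hom_{\cK(X)}(T,T')\simeq\bigoplus_n\CH_{\dim(T')-n}(T\times_XT')_\bbQ\,.
\end{equation}
They are given by the localized Chern character multiplied by a Todd class. They are compatible with composition and, after forgetting supports, with \eqref{eq:orbit}. The $n^{\mathrm{th}}$ summand has degree $n$.

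By Lemma \ref{lem:factor} applied to the identity, $\cA$ is cut out in $\cK(X)$ by an idempotent $e$ of a finite disjoint union $Y$ of alterations of subvarieties of $X$. The algebra $E:=\End_{\cK(X)}(Y)$ is graded by \eqref{eq:RR}, and $eEe\simeq R$ is locally finite by Lemma \ref{lem:semiprimary}. By Lemma \ref{lem:idempotent}, we may take $e$ of degree $0$. Forgetting supports, we get a Chow motive $(Y,e)$ with $\Phi(Y,e)\simeq U(\cA)$ and $\dim(Y)\leq\dim(X)$. This proves item (ii).

%-------------------------------------------------------------------------------
\section{Proof of Theorems \ref{thm:reduction} and \ref{thm:cases}}
%-------------------------------------------------------------------------------
Let $\cA$ have a semi-orthogonal decomposition whose components are coherent of dimension $\leq d$. By Theorem \ref{thm:main}(i) and the additivity of $U$, the motive $U(\cA)$ is a direct summand of $U(\perf_\dg(Y))$ for some smooth projective $Y$ of dimension $\leq d$. By \S\ref{sub:conjectures}, we obtain
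$$C^+(Y)\Rightarrow C^+_\nc(\cA)\qquad\quad D(Y)\Rightarrow D_\nc(\cA)\,.$$
This is one direction of Theorem \ref{thm:reduction}. The other follows from \eqref{eq:Tabuada}, since $\perf_\dg(X)$ is coherent of dimension $\leq\dim(X)$.

Items (i) and (ii) of Theorem \ref{thm:cases} follow from the same implications and the classical cases recalled in the introduction. In item (iii), the motive of the tensor product is a direct summand of the motive of a product of smooth projective schemes of dimension $\leq2$. The standard conjecture of Lefschetz type holds in dimension $\leq 2$, is stable under products, and implies $C^+$ and $D$ in characteristic zero; see \cite{Kleiman}. This gives item (iii).

%-------------------------------------------------------------------------------
\section{Proof of Theorem \ref{thm:IH}}\label{sec:IH}
%-------------------------------------------------------------------------------
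We keep the notation of \S\ref{sec:relative}, with $k=\bbC$. Let $f\colon T\to X$ and $f'\colon T'\to X$ be morphisms from smooth projective varieties. A class of degree $n$ in \eqref{eq:RR} induces a morphism $Rf_\ast\bbQ\to Rf'_\ast\bbQ[2n]$, compatibly with composition \cite{CH}. By the decomposition theorem \cite{BBD,Saito}, $Rf_\ast\bbQ$ is a direct sum of shifted simple perverse sheaves.

Let $Z\subseteq X$ be integral and closed. The simple summands of $\bigoplus_j{}^pH^j(Rf_\ast\bbQ)$ with support exactly $Z$ determine a semisimple local system $\gr_Z(T)$ on a sufficiently small dense open subset of $Z$. This is functorial for correspondences over $X$. Since $\cA$ is a summand of a sum of varieties, $\gr_Z$ extends to an additive functor on $\cK(X)$.

\begin{lemma}\label{lem:gr}
\begin{itemize}
\item[(i)] We have $\gr_Z(T)=0$ unless $Z\subseteq f(T)$.
\item[(ii)] If $T$ and $T'$ are alterations of $Z$, then the map
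$$\Hom_{\cK(X)}(T,T')\too\Hom(\gr_Z(T),\gr_Z(T'))$$
is surjective. Its kernel consists of the morphisms supported over proper closed subsets of $Z$.
\item[(iii)] For every $T$ there are a smooth projective scheme $T_Z$ over $Z$, and morphisms $T\to T_Z$ and $T_Z\to T$ in $\cK(X)$, which $\gr_Z$ sends to an injection and a surjection, respectively.
\end{itemize}
\end{lemma}
\begin{proof}
Item (i) is clear. In item (ii), let $\eta$ be the generic point of $Z$. The two local systems are the permutation representations on the geometric generic fibers. The morphisms between them form the $\bbQ$-vector space with basis the points of $T_\eta\times_\eta T'_\eta$, and the map in question restricts a cycle to this scheme. So (ii) is the localization sequence.

For (iii), let $g\colon T_Z\to f^{-1}(Z)$ be a surjection from a smooth projective scheme, and let $i\colon Z\to X$ be the inclusion. We use the weight formalism of mixed Hodge modules \cite[\S4]{Saito}. The stalks of the cone of $\bbQ_{f^{-1}(Z)}\to Rg_\ast\bbQ$ compute the reduced cohomology of nonempty proper schemes. So this cone has weights $\leq0$. As $f$ is proper, the cone of
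$$i_\ast i^\ast Rf_\ast\bbQ\too R(fg)_\ast\bbQ$$
also has weights $\leq0$. Hence the kernel of the induced map on ${}^pH^j$ has weights $<j$.

The part of ${}^pH^j(Rf_\ast\bbQ)$ with support $Z$ is pure of weight $j$, and it is a direct summand of ${}^pH^j(i_\ast i^\ast Rf_\ast\bbQ)$. It therefore injects into ${}^pH^j(R(fg)_\ast\bbQ)$. Thus the correspondence $g^\ast$ is injective on $\gr_Z$. By Verdier duality, its transpose $g_\ast$ is surjective on $\gr_Z$.
\end{proof}

Item (ii) does not involve $\cF$, and it yields the uniqueness of intersection motives claimed in the introduction. Given two of them for the same pair $(Z,L)$, mutually inverse isomorphisms of their generic local systems come from correspondences of degree $0$ over $Z$. These induce mutually inverse maps on cohomology, because an endomorphism of $IC(Z,L)$ is determined on a dense open subset.

\smallskip
By Lemma \ref{lem:semiprimary}, $\cA$ is a finite direct sum in $\cK(X)$ of objects whose endomorphism algebras are locally finite and local, with nilpotent radical. Let $P$ be one of them. We show that $P$ defines an intersection motive.

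By Lemma \ref{lem:factor}, the identity of $P$ is a sum of endomorphisms which factor through alterations of subvarieties of $X$. One of these endomorphisms is invertible, as $\End(P)$ is local. So $P$ is a direct summand of an alteration $f\colon T\to Z$. Choose one with $\dim(Z)$ minimal. By Lemma \ref{lem:idempotent}, we have $P\simeq(T,e)$ with $e$ of degree $0$.

Put $L:=\gr_Z(P)$. It is a summand of a permutation local system, so it has finite monodromy. Suppose that $L=0$. By Lemma \ref{lem:gr}(ii), $e$ is then supported over a proper closed subset $W\subset Z$. So is the idempotent of $R$ which defines $P$, since it factors through $e$. Lemma \ref{lem:factor} then exhibits $P$ as a summand of an alteration of a subvariety of $W$, contradicting minimality. Hence $L\neq0$. By Lemma \ref{lem:gr}(ii) again, the local algebra $\End(P)$ surjects onto $\End(L)$. So $L$ is irreducible.

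Now let $Z'\subsetneq Z$ be integral and closed. We claim that $\gr_{Z'}(P)=0$. Lemma \ref{lem:gr}(iii) provides morphisms $b\colon P\to T'$ and $a\colon T'\to P$, with $T'$ a sum of varieties over $Z'$, such that $\gr_{Z'}(b)$ is injective and $\gr_{Z'}(a)$ is surjective. Since $P$ is a summand of $\cA$, Lemma \ref{lem:factor} shows that $a$ and $b$ factor through sums of alterations of subvarieties of $Z'$. The proper subvarieties contribute nothing to $\gr_{Z'}$. So we may assume that $T'$ is a sum of alterations of $Z'$.

By Lemma \ref{lem:gr}(ii) and semisimplicity, there is $c\in\End(T')$ with $\gr_{Z'}(acb)=\id$. On the other hand, $\gr_Z(acb)=0$ by Lemma \ref{lem:gr}(i). As $L\neq0$, the endomorphism $acb$ of $P$ is not invertible, so it is nilpotent. This proves the claim.

Consequently, all simple summands of the image of $e$ in $Rf_\ast\bbQ$ have support $Z$. Generically, this image is $L$ placed in degree $0$. So it equals $IC(Z,L)[-\dim(Z)]$, and $(T,e)$ is an intersection motive $\ih(Z,L)$. Forgetting supports gives the decomposition of $U(\cA)$. The equivalences of conjectures then follow from Lemma \ref{lem:compare}.

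Finally, assume that $X$ is integral and that $\cF$ has full support. Let $f\colon T\to X$ be a projective resolution of singularities with $T$ projective. The sheaf $f^\ast\cF$, placed on the graph of $f$, defines morphisms $T\to\cA$ and $\cA\to T$. At the generic point $\eta$ of $X$, the composite $T\to\cA\to T$ has kernel $\cF_\eta\otimes^L_{\cF_\eta}\cF_\eta\simeq\cF_\eta$. It therefore acts on $\gr_X(T)=\bbQ$ as multiplication by $\dim(\cF_\eta)\neq0$. So $\bbQ$ is a summand of $\gr_X(\cA)$, and $(X,\bbQ)$ is one of the pairs $(Z_i,L_i)$. This completes the proof.

\end{document}
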